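\documentclass[a4paper, fleqn]{article}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm, fullpage}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathbb I}
\newcommand{\bigO}{\mathcal O}

\begin{document}

\title{A SHORT PROOF OF THE DOUBLE MATCHING FOR LARGER SIZE RIEMANN-HILBERT PROBLEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Molag's double matching theorem provides analytic prefactors with which the local and global parametrices of a Riemann-Hilbert problem of any size match on two circles. We give a short and self-contained proof, under the same hypotheses and with the same error terms. The term that obstructs the matching may grow with $n$, but it is small in a suitable $n$-dependent norm, and one Neumann series then removes it exactly. The proof does not depend on the size of the matrices and covers operator valued problems too. We also obtain the prefactor estimates needed for scaling limits of correlation kernels, and we show by an example that the main inequality among the hypotheses is sharp.
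\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

\subsection{Introduction}

In the Deift-Zhou steepest descent analysis \cite{DeZh}, the solution of a Riemann-Hilbert problem (RHP) with a large parameter $n$ is approximated by local parametrices near a few special points, and by a global parametrix elsewhere. These approximations must nearly agree on the circles where they meet. This requirement is the \textit{matching condition}. For matrices of size larger than $2\times 2$, the natural candidate for a local parametrix often violates it.

Several remedies were found for particular problems. One can correct the global parametrix, as in \cite{DeKuZh, KuMFWi} (see also \cite{BeLe} for rational corrections in a $2\times 2$ problem), or improve the prefactor of the local parametrix step by step, as in \cite{BeBo}. Kuijlaars and Molag \cite{KuMo} introduced a matching on two circles, which was also used by Silva and Zhang \cite{SiZh}. Molag \cite[Theorem 1.2]{Mo} then proved that such a \textit{double matching} exists under general hypotheses. His theorem has since been applied to Muttalib-Borodin ensembles \cite{Mo2} and to Jacobi-Pi\~neiro polynomials \cite{KaLySh}. We know of no earlier proof of the general theorem other than the original one.

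We restate the result as Theorem \ref{thm:main} and give a new proof in Section \ref{sec:proof}. The proof uses only Cauchy's estimates, the maximum principle and the geometric series. In Section \ref{sec:issue} we compare it with the original proof and say where its ingredients come from. The last two sections are complements, on which the proof does not rely. Section \ref{sec:scaling} shows that the new prefactors can be used for scaling limits, and Section \ref{sec:examples} contains two explicit examples.

\subsection{Set up}

We keep the notation of \cite{Mo}, and we refer to the numbering of its arXiv version. Thus $D(0,r)=\{|z|<r\}$ and $A(0;r_1,r_2)=\{r_1<|z|<r_2\}$. The special point is the origin, $N$ stands for the global parametrix, and $\mathring P$ stands for a first attempt at the local parametrix. The two circles have radii $n^{-a}$ and $r$. As in \cite{Mo}, we suppose that $r>1$ if $a=0$, so that $n^{-a}<r$ for large $n$.

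A function is called analytic on a closed set if it is analytic on a neighborhood of that set. We write $|\cdot|$ for the Euclidean norm on $\mathbb C^m$ and for the operator norm that it induces. Matrix valued $\bigO$ terms always refer to this norm, and implied constants never depend on $n$.

\subsection{The issue with the matching, and the idea of the proof} \label{sec:issue}

In the situation of Theorem \ref{thm:main} below, the natural prefactor $E$ gives
\begin{align*}
E(z)\mathring P(z)N(z)^{-1}=\I+F(z)+\bigO(n^{d-c}), \qquad |z|=n^{-a},
\end{align*}
with a meromorphic function $F$. The difficulty is that $F$ need not be small. The hypotheses only give $F=\bigO(n^{a+d-b})$, and for the RHP of \cite{KuMo} this exponent equals $\frac12$.

The proof in \cite{Mo} splits $F$ into its regular part $F^+$ and its principal part $F^-$, and iterates the nonlinear map $F\mapsto(\I-F^+)(\I+F)(\I-F^-)-\I$. The iterates are expanded in multiple contour integrals. A graded ring of such integrals and a bimodule over this ring keep track of the errors, and a further argument shows that the resulting prefactors are non-singular. The underlying observation \cite[Lemma 2.6]{Mo} is that long products $F(z_1)\cdots F(z_l)$ are small, even if a single factor is large.

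We take the function $F$ and this observation from \cite{Mo} as our starting point. It is an old idea of Rota and Strang \cite{RoSt} that a bound on all products from a family of matrices can be turned into a norm in which each member of the family is bounded. Our contribution is an explicit norm (Definition \ref{def:norm}) in which $F$ is small, and from which one returns to the Euclidean norm with no loss in the final exponents. In this norm $\I+F$ can be factorized exactly by a Neumann series. That step is the classical Wiener-Hopf factorization of a function close to the identity (see \cite{GoKr, ClGo}, and \cite{MiRo} for an asymptotic version). We prove it in full, since this takes only a few lines.

\subsection{Main result}

Apart from its last sentence, the following statement is \cite[Theorem 1.2]{Mo}.

\begin{theorem}[\textbf{double matching}] \label{thm:main}
Fix $r>0$, an integer $p\geq 0$, and numbers $a,b,c,d,e\geq 0$ with
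\begin{align} \label{eq:exponents}
a\leq e<b \qquad\text{and}\qquad d<\min(b,c).
\end{align}
For each $n$, let $\mathring P$, $N$, $C$ and $E$ be $m\times m$ matrix valued functions on a neighborhood of $\overline{D(0,r)}$. Assume the following, where all estimates are uniform in $z,w\in\partial D(0,n^{-a})$ as $n\to\infty$.
\begin{itemize}
\item[(i)] $C$ is analytic apart from a possible pole of order at most $p$ at the origin, and $C(z)=\bigO(1)$.
\item[(ii)] $E$ is analytic and non-singular, with
\begin{align} \label{eq:assumpE}
E(z)^{\pm1}=\bigO(n^{d/2}) \qquad\text{and}\qquad E(z)^{-1}E(w)=\I+\bigO(n^e(z-w)).
\end{align}
\item[(iii)] The four functions are related by
\begin{align} \label{eq:almost}
\mathring P(z)N(z)^{-1}E(z)=\I+\frac{C(z)}{n^bz}+\bigO(n^{-c}).
\end{align}
\end{itemize}
Then one can find $E_n^0$ on $\overline{D(0,n^{-a})}$ and $E_n^\infty$ on $\overline{A(0;n^{-a},\infty)}$, both analytic and non-singular, for which
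\begin{align} \label{eq:inner}
E_n^0(z)\mathring P(z)&=\left(\I+\bigO(n^{d-c})\right)E_n^\infty(z)N(z), && |z|=n^{-a},\\ \label{eq:outer}
E_n^\infty(z)&=\I+\bigO(n^{d-b}), && |z|=r,
\end{align}
uniformly as $n\to\infty$. Moreover, $E_n^\infty$ can be taken to be a polynomial in $1/z$ of degree at most $p+1$, with constant term $\I$.
\end{theorem}

\section{Proof of the main result} \label{sec:proof}

We work under the hypotheses of Theorem \ref{thm:main}, and we abbreviate
\begin{align*}
\rho=n^{-a}, \qquad \gamma=\partial D(0,\rho), \qquad q=p+1.
\end{align*}
Only large $n$ matter, since for finitely many $n$ we may take both prefactors equal to $\I$.

\subsection{Definition of the analytic prefactors}

Conjugating \eqref{eq:almost} by $E(z)$, we find on $\gamma$ that
\begin{align} \label{eq:FW}
E\mathring PN^{-1}=\I+F+W, \qquad F(z)=\frac{E(z)C(z)E(z)^{-1}}{n^bz}, \qquad W(z)=E(z)\,\bigO(n^{-c})\,E(z)^{-1}.
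\end{align}

Let $\mathcal A$ be the space of $m\times m$ matrix valued functions that are continuous for $|z|\leq\rho$ and analytic for $|z|<\rho$. If $z^qH(z)$ belongs to $\mathcal A$, we write $H=H^++H^-$, where $H^-(z)=\sum_{j=1}^qH_{-j}z^{-j}$ is the principal part of $H$ at the origin and $H^+\in\mathcal A$. Since $z^qF(z)$ is analytic, we obtain a linear operator
\begin{align*}
T:\mathcal A\to\mathcal A, \qquad TX=(XF)^+.
\end{align*}

\begin{definition} \label{def:prefactors}
We put
\begin{align} \label{eq:prefactors}
U=\sum_{k=0}^\infty(-T)^k\,\I, \qquad E_n^0=UE, \qquad E_n^\infty=\I+(UF)^-.
\end{align}
\end{definition}

We show in Proposition \ref{prop:welldefined} that the series converges for large $n$. Its sum then satisfies $U+(UF)^+=\I$, and adding $(UF)^-$ to both sides gives the exact factorization
\begin{align} \label{eq:factorization}
U(\I+F)=E_n^\infty, \qquad 0<|z|\leq\rho.
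\end{align}

\subsection{Definition of an auxiliary norm}

Let
\begin{align*}
M=\max_{z\in\gamma}\,\max\left(|E(z)|,|E(z)^{-1}|\right), \qquad \kappa=\max_{z,w\in\gamma}|E(w)^{-1}E(z)|.
\end{align*}
Clearly $1\leq\kappa\leq M^2$. Since $|z-w|\leq 2n^{-a}$ on $\gamma$ and $a\leq e$, the estimates \eqref{eq:assumpE} give
\begin{align} \label{eq:Mkappa}
M^2=\bigO(n^d), \qquad \kappa=\bigO(n^{e-a}).
\end{align}

\begin{definition} \label{def:norm}
We define an $n$-dependent norm on $\mathbb C^m$ by
\begin{align*}
\|v\|=\max\left(\frac{|v|}{M},\ \max_{w\in\gamma}\frac{|E(w)^{-1}v|}{\kappa}\right).
\end{align*}
We also write $\|\cdot\|$ for the induced operator norm, and $\|H\|_\gamma=\sup_{z\in\gamma}\|H(z)\|$ for a function $H$.
\end{definition}

In the Euclidean norm, conjugation by $E$ costs a factor $M^2$. The new norm divides this cost into a factor $\kappa$, paid before we sum the series, and a factor $M^2/\kappa$, paid once at the end.

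\begin{lemma} \label{lem:norm}
For every matrix $A$ and every $z\in\gamma$ we have
\begin{align*}
\textup{(a)}\quad \|E(z)AE(z)^{-1}\|\leq\kappa\,|A|, \qquad\qquad \textup{(b)}\quad |A|\leq\frac{M^2}{\kappa}\,\|A\|.
\end{align*}
\end{lemma}

\begin{proof}
Every vector $v$ satisfies
\begin{align} \label{eq:four}
|v|\leq M\|v\|, \qquad |E(z)^{-1}v|\leq\kappa\|v\|, \qquad \|E(z)v\|\leq|v|, \qquad \|v\|\leq\frac{M}{\kappa}|v|.
\end{align}
The first two inequalities restate Definition \ref{def:norm}. The third follows from the definitions of $M$ and $\kappa$, and the fourth from $|E(w)^{-1}|\leq M$ and $1/M\leq M/\kappa$. Hence
\[
\|E(z)AE(z)^{-1}v\|\leq|A|\,|E(z)^{-1}v|\leq\kappa|A|\,\|v\|, \qquad |Av|\leq M\|A\|\,\|v\|\leq\frac{M^2}{\kappa}\|A\|\,|v|. \qedhere
\]
\end{proof}

Applying (a) to the two terms in \eqref{eq:FW}, we get
\begin{align} \label{eq:small}
\varepsilon:=\|F\|_\gamma=\bigO(\kappa n^{a-b}), \qquad \|W\|_\gamma=\bigO(\kappa n^{-c}).
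\end{align}
In particular $\varepsilon=\bigO(n^{e-b})$ by \eqref{eq:Mkappa}, and this tends to $0$ because $e<b$.

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proposition} \label{prop:welldefined}
Let $n$ be so large that $(q+1)\varepsilon\leq\frac14$. Then the series in \eqref{eq:prefactors} converges, and
\begin{align} \label{eq:bounds}
\|U(z)-\I\|\leq\frac12 \quad\text{for }|z|\leq\rho, \qquad\qquad
\|E_n^\infty(z)-\I\|\leq\frac{2q\varepsilon\rho}{|z|}\leq\frac12 \quad\text{for }|z|\geq\rho.
\end{align}
The prefactors $E_n^0$ and $E_n^\infty$ are analytic and non-singular for $|z|\leq\rho$ and $|z|\geq\rho$ respectively.
\end{proposition}

\begin{proof}
By the maximum principle, $\|\cdot\|_\gamma$ coincides on $\mathcal A$ with the supremum norm over the closed disc, so it makes $\mathcal A$ a Banach space. If $z^qH(z)$ belongs to $\mathcal A$, then Cauchy's estimates $\|H_{-j}\|\leq\rho^j\|H\|_\gamma$ give
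\begin{align} \label{eq:cauchy}
\|H^-(z)\|\leq\frac{q\rho}{|z|}\|H\|_\gamma \quad\text{for }|z|\geq\rho, \qquad\text{and so}\qquad \|H^+\|_\gamma\leq(q+1)\|H\|_\gamma.
\end{align}
Thus $T$ has norm at most $(q+1)\varepsilon\leq\frac14$. The series therefore converges in $\mathcal A$, and $\|U-\I\|_\gamma\leq\sum_{k\geq1}4^{-k}<\frac12$. Then $\|UF\|_\gamma\leq2\varepsilon$, and \eqref{eq:cauchy} with $H=UF$ gives the bound on $E_n^\infty$.

By \eqref{eq:bounds}, $U$ and $E_n^\infty$ are non-singular, and hence so is $E_n^0=UE$. The function $E_n^\infty$ is analytic because it is a polynomial in $1/z$. Finally, $\I+F$ is analytic and non-singular near $\gamma$, since $\varepsilon<1$. So \eqref{eq:factorization}, in the form $U=E_n^\infty(\I+F)^{-1}$, continues $U$ and $E_n^0$ analytically across $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:FW} and \eqref{eq:factorization} we have on $\gamma$
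\begin{align*}
E_n^0\mathring PN^{-1}=U(\I+F+W)=\left(\I+UW(E_n^\infty)^{-1}\right)E_n^\infty.
\end{align*}
Here $\|U\|\leq\frac32$ and $\|(E_n^\infty)^{-1}\|\leq2$ by \eqref{eq:bounds}. Now Lemma \ref{lem:norm}(b), \eqref{eq:small} and \eqref{eq:Mkappa} give
\begin{align*}
|UW(E_n^\infty)^{-1}|\leq\frac{M^2}{\kappa}\cdot3\|W\|_\gamma=\bigO(M^2n^{-c})=\bigO(n^{d-c}),
\end{align*}
which is \eqref{eq:inner}. In the same way, uniformly for $|z|\geq\rho$,
\begin{align} \label{eq:global}
|E_n^\infty(z)-\I|\leq\frac{M^2}{\kappa}\cdot\frac{2q\varepsilon\rho}{|z|}=\bigO\left(\frac{M^2n^{-b}}{|z|}\right)=\bigO\left(\frac{n^{d-b}}{|z|}\right).
\end{align}
For $|z|=r$ this is \eqref{eq:outer}. The last sentence of the theorem is clear from \eqref{eq:prefactors}.
\end{proof}

\begin{remark}
The dimension $m$ was never used. We may replace $(\mathbb C^m,|\cdot|)$ by any non-zero complex Banach space and matrices by bounded operators, reading ``non-singular'' as ``boundedly invertible''. For each $n$ the two norms are equivalent by \eqref{eq:four}, and the proof stays the same word for word. An extension to $m=\infty$, under additional convergence conditions, was anticipated in \cite[Section 1.1]{Mo}.
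\end{remark}

\section{Scaling limits of correlation kernels} \label{sec:scaling}

The application to correlation kernels in \cite[Section 3]{Mo} needs estimates for the inner prefactor near the origin. Our prefactor differs from the one in \cite{Mo}, so we check that it satisfies these estimates as well. The counterpart of the next proposition is \cite[Lemma 3.3]{Mo}, where it is assumed in addition that $C$ is uniformly bounded on $\partial D(0,n^{-e})$. We do not need that assumption.

\begin{proposition} \label{prop:origin}
Under the hypotheses of Theorem \ref{thm:main}, the prefactor of Definition \ref{def:prefactors} satisfies
\begin{align*}
E_n^0(z)^{\pm1}=\bigO(n^{d/2}) \qquad\text{and}\qquad E_n^0(z)^{-1}E_n^0(w)=\I+\bigO(n^e(z-w)),
\end{align*}
uniformly for $|z|,|w|\leq\frac12n^{-a}$ as $n\to\infty$.
\end{proposition}

\begin{proof}
We have $\|U\|\leq\frac32$ and $\|U^{-1}\|\leq2$. Together with \eqref{eq:four} this gives, for $z,w\in\gamma$,
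\begin{align*}
|E_n^0(z)|\leq\tfrac32M, \qquad |E_n^0(z)^{-1}|\leq2M, \qquad |E_n^0(z)^{-1}E_n^0(w)|\leq3\kappa.
\end{align*}
The maximum principle, in each variable, extends these bounds to $|z|,|w|\leq\rho$. Now fix $z$ with $|z|\leq\rho/2$. The function
\begin{align*}
w\mapsto\frac{E_n^0(z)^{-1}E_n^0(w)-\I}{w-z}
\end{align*}
is analytic for $|w|\leq\rho$. It is bounded by $2(3\kappa+1)/\rho=\bigO(n^e)$ on $\gamma$, and hence on the whole disc.
\end{proof}

In the following corollary one should think of $R$ as the solution of the final RHP in the steepest descent analysis.

\begin{corollary}
Fix $\mathfrak c>0$ and put $x_n=x/(\mathfrak cn^b)$ and $y_n=y/(\mathfrak cn^b)$. Let $R$ be an $n$-dependent matrix valued function with $R(y_n)^{-1}R(x_n)=\I+\bigO(\eta_n(x-y))$ for some numbers $\eta_n>0$, uniformly for $x,y$ in a compact set. Then, uniformly on that set as $n\to\infty$,
\begin{align*}
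E_n^0(y_n)^{-1}R(y_n)^{-1}R(x_n)E_n^0(x_n)=\I+\bigO\left((n^{e-b}+n^d\eta_n)(x-y)\right).
\end{align*}
\end{corollary}

\begin{proof}
Since $b>a$, Proposition \ref{prop:origin} applies to $x_n$ and $y_n$ for large $n$. By its first estimate the left-hand side equals $E_n^0(y_n)^{-1}E_n^0(x_n)+\bigO(n^d\eta_n(x-y))$. Its second estimate then gives the claim.
\end{proof}

With the rate $\eta_n=n^{-b}+n^{\frac32a-b-c+d}$ of \cite[Lemma 3.4]{Mo}, this is the estimate of \cite[Theorem 3.1 and Remark 3.2]{Mo}.

\section{Examples} \label{sec:examples}

In both examples we take $m=2$ and $N=\I$. We write $\tau=n^{e-b}$ and put
\begin{align*}
E(z)=\begin{pmatrix}1&n^ez\\0&1\end{pmatrix}, \qquad
C=\begin{pmatrix}0&0\\1&0\end{pmatrix}, \qquad
\mathring P(z)=\begin{pmatrix}1&-n^ez\\(n^bz)^{-1}&1-\tau\end{pmatrix}.
\end{align*}
The value of $\mathring P$ at the origin is irrelevant. We have $\mathring PE=\I+C/(n^bz)$. So if $a\leq e$, then hypotheses (i)--(iii) of Theorem \ref{thm:main} hold with $p=0$, $d=2(e-a)$ and any $c$.

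\subsection{A case where $F$ is large}

Take $(a,b,c,d,e)=(\frac32,3,3,2,\frac52)$. These are the exponents of the Muttalib-Borodin ensemble with $\theta=\frac12$, see \cite[Section 4.1]{Mo}. We have
\begin{align*}
F(z)=\begin{pmatrix}\tau&-\tau n^ez\\(n^bz)^{-1}&-\tau\end{pmatrix}.
\end{align*}
On $\gamma$ the upper right entry has modulus $n^{1/2}$, whereas $\|F\|_\gamma=\bigO(n^{-1/2})$ by \eqref{eq:small}. The prefactors of Definition \ref{def:prefactors} are
\begin{align*}
E_n^0(z)=\begin{pmatrix}1-\tau&n^ez\\0&(1-\tau)^{-1}\end{pmatrix}, \qquad
E_n^\infty(z)=\begin{pmatrix}1&0\\ \left((1-\tau)n^bz\right)^{-1}&1\end{pmatrix}.
\end{align*}
Indeed, these matrices satisfy $E_n^0\mathring P=E_n^\infty$, which is \eqref{eq:factorization}. By Liouville's theorem there is only one such factorization with non-singular analytic factors and $E_n^\infty(\infty)=\I$.

\subsection{The borderline case $e=b$}

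The inequality $e<b$ is what made $F$ small in the auxiliary norm. It cannot be relaxed to $e\leq b$. Take $(a,b,c,d,e)=(2,3,3,2,3)$, so that $\tau=1$ and all other hypotheses of Theorem \ref{thm:main} hold. Suppose that there were prefactors satisfying \eqref{eq:inner} and \eqref{eq:outer}.

Put $v(z)=(0,1/z)^{t}$. Then $\mathring Pv$ is constant, so $h=E_n^0\mathring Pv$ is analytic for $|z|\leq\rho$. The function $g=E_n^\infty v$ is analytic and has no zeros for $\rho\leq|z|\leq r$. For large $n$, the two matching conditions imply
\begin{align*}
|g-h|\leq\tfrac12|g| \quad\text{for }|z|=\rho, \qquad\qquad |g-v|\leq\tfrac12|g| \quad\text{for }|z|=r.
\end{align*}
Write $g=\sum_kg_kz^k$, and let $\alpha(s)=\sum_{k\geq0}|g_k|^2s^{2k}$ and $\beta(s)=\sum_{k<0}|g_k|^2s^{2k}$. The function $h$ contains no negative powers of $z$, and $v$ contains only a negative power. Parseval's identity therefore gives $\beta(\rho)\leq\frac14(\alpha(\rho)+\beta(\rho))$ and $\alpha(r)\leq\frac14(\alpha(r)+\beta(r))$. Since $\alpha$ is non-decreasing and $\beta$ is non-increasing, we obtain
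\begin{align*}
9\beta(\rho)\leq3\alpha(\rho)\leq3\alpha(r)\leq\beta(r)\leq\beta(\rho).
\end{align*}
All these numbers must vanish. Hence $g=0$, which is a contradiction.

\end{document}
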